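# A short proof of Goehle's Mackey machine for groupoid crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goehle proved that if $G$ is a regular groupoid whose isotropy $S$ has a Haar system, then induction identifies $(A\rtimes S)^\wedge/G$ with $(A\rtimes G)^\wedge$. We give a short proof. Openness of induction, the main difficulty, reduces to two changes of variable and the fact that a uniform limit of lower semicontinuous functions is lower semicontinuous. We also prove the irreducibility and surjectivity statements that the original proof imports. Regularity is needed only for surjectivity.

## 1. Introduction

Throughout, $G$ is a second countable locally compact Hausdorff groupoid with a Haar system and unit space $X$. It acts by $\alpha$ on a separable $C_0(X)$-algebra $A$. We assume that the isotropy subgroupoid $S$ has a Haar system, and we put
$$B=A\rtimes_\alpha G,\qquad D=A\rtimes_\alpha S .$$
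The groupoid $G$ acts continuously on the spectrum $\widehat D$ by conjugation (§3). It is called *regular* if $X/G$ is $T_0$, or equivalently if every orbit is locally closed [Ra, Theorem 2.1].

**Theorem.** *For $R\in\widehat D$ let $\Phi(R)=\operatorname{Ind}_S^GR$.*

*(a) $\Phi(R)$ is irreducible, and $\Phi(R)\cong\Phi(R')$ if and only if $R$ and $R'$ lie in the same $G$-orbit.*

*(b) $\Phi:\widehat D\to\widehat B$ is continuous, and is open onto its image.*

*(c) If $G$ is regular, then $\Phi$ is surjective.*

*In particular, if $G$ is regular, then $\Phi$ is open and induces a homeomorphism $\widehat D/G\to\widehat B$.*

### Previous results

The last sentence is the main theorem of Goehle [G2, Theorem 2.23], which partly generalizes work of Williams [Wi]. Its proof takes irreducibility, surjectivity and injectivity on each fibre from the companion paper [G1]. Irreducibility without regularity is due to Ionescu and Williams [IW1, IW2]. Van Wyk and Williams [vWW] recover the case of $A=C_0(X)$ with abelian isotropy, and extend it to some groupoids with discontinuous isotropy.

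One can also approach $B$ by decomposing it over $G/S$ [BM, IKRSW] and using stabilization and Renault's ideal theory [IKSW, Re]. That route rests on considerably deeper results. Goehle's is the only written proof of the full theorem that I know.

### What is new

The main novelty is the proof of openness. Like Goehle, we use Mackey's observation that $D$ acts on the space of $\operatorname{Ind}R$ through the conjugates of $R$. We turn this observation directly into lower semicontinuous functions on $\Phi(\widehat D)$ that detect the image of a given open set. This removes the main constructions of [G2].

| In [G2] | Here |
|---|---|
| Quasi-invariant measures, rho-functions, Borel cross-sections, two unitary models of $\operatorname{Ind}R$, and a direct integral decomposition | One explicit isometry, which need not be onto (Lemma 3) |
| A homomorphism $D\to M(B)$, built with an approximate identity and the disintegration theorem | The sup-norm bound for a multiplication operator |
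| Restriction of ideals, convergence of closed sets, and subnets | A uniform limit of lower semicontinuous functions (§6) |
| Exactness, the C\*-bundle of $D$, and a continuous action on that bundle | Two $I$-norm estimates (Lemmas 1 and 2) |

A reader who grants the results of [G1], as [G2] does, needs only §§2–4, the last paragraph of §5, and §6. The rest proves those results directly. From [G1] we take only the construction of $\operatorname{Ind}_S^G$, which is needed to state the theorem. We use no result of [G2], and we make no further appeal to Renault's disintegration or equivalence theorems.

Since (a) and (b) do not require regularity, Goehle's second theorem also follows, now with arbitrary coefficients (§8).

## 2. Conventions and standard facts

Representations are nondegenerate. Write $G_u=s^{-1}(u)$ and $S_u=S\cap G_u$. Integrals over $G_u$, in the variables $\gamma,\eta,\zeta$, use the image $\lambda_u$ of the Haar measure $\lambda^u$ under inversion. This family is right invariant. Integrals over $S_u$, in the variables $t,\tau$, use the left Haar measure given by the Haar system of $S$.

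Let $\mathcal A$ be the upper semicontinuous bundle of $A$. We write an element of $r^*\mathcal A$ over $\gamma$ as $a\gamma$, with $a\in A(r(\gamma))$. We compute as if arrows were unitaries implementing the action:
$$\gamma a=\alpha_\gamma(a)\gamma,\qquad \gamma^*=\gamma^{-1},\qquad \|a\gamma\|=\|a\|.$$
For locally closed $Y\subset G$, let $\Gamma_c(Y)$ denote the compactly supported continuous sections of $r^*\mathcal A$ over $Y$. The operations on $\Gamma_c(G)$ are
$$(f*z)(\gamma)=\int_{G_{s(\gamma)}}f(\gamma\eta^{-1})z(\eta)\,d\eta,\qquad f^*(\gamma)=f(\gamma^{-1})^* .$$
Put
$$n_f(x)=\max\Big\{\int_{G_x}\|f\|,\ \int_{G_x}\|f^*\|\Big\},\qquad \|f\|_I=\sup_{x\in X}n_f(x).$$
Then $B$ is the completion of $\Gamma_c(G)$ in the largest C\*-norm dominated by $\|\cdot\|_I$ [MW1, §4]. *Inductive limit convergence* means uniform convergence with supports in a fixed compact set. It implies $I$-norm convergence.

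The same construction for the groupoids $S$ and $S_u$ gives $D$ and $D_u=A(u)\rtimes S_u$. Thus $(g*g')(t)=\int g(\tau)g'(\tau^{-1}t)\,d\tau$ on $S_u$, and the involution contains no modular function.

The algebra $C_0(X)$ acts on $B$ by multipliers, with $\phi f=(\phi\circ r)f$ and $f\phi=(\phi\circ s)f$ [MW1, §4]. A representation $L$ of $B$ therefore gives a representation of $C_0(X)$, also written $L$. We denote its spectral measure on $X$ by $P_L$.

We use the following standard facts.

**(F1) Tietze extension.** Every element of $\Gamma_c(Y)$ extends to an element of $\Gamma_c(G)$ [MW2, Proposition A.5]. After multiplying by a cutoff, the extension is supported in any prescribed neighbourhood of the original support, and its sup norm is larger by at most $1$.

**(F2) Parameter integrals.** Integration along a Haar system preserves continuous dependence on parameters, provided the supports locally stay in a compact set. For nonnegative functions it likewise preserves upper semicontinuity, by approximation from above.

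**(F3) The spectrum.** For a C\*-algebra $C$, each function $\pi\mapsto\|\pi(c)\|$ is lower semicontinuous on $\widehat C$. The sets $\{\pi:\pi(c)\ne0\}$, with $c\in C$, form a base. So do the sets $\{\pi:\|\pi(c)\|>1\}$, with $c$ in a dense subset [Di, §3.3].

**(F4) Rieffel induction.** Induction is continuous on kernels. If $Z$ is a full Hilbert $C$-module, then $T\mapsto1\otimes T$ is a bijection from the intertwiners of two representations of $C$ onto the intertwiners of the induced representations of $\mathcal K(Z)$ [Ri; RW, §3.3].

**(F5) GNS.** A continuous positive functional on a Banach \*-algebra with a contractive approximate identity has the form $g\mapsto(R(g)h\mid h)$ for a contractive representation $R$ [Di, §2.4].

**(F6) Orbit maps.** If the orbit $O$ of $u$ is locally closed, then $r:G_u\to O$ is open. This is a Baire category fact [Ra, Theorem 2.1; MRW, §2].

### Induction

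The representation $\operatorname{Ind}=\operatorname{Ind}_S^G$ is defined by the Hilbert $D$-module obtained from $\Gamma_c(G)$ with the operations
$$\langle z,w\rangle(t)=\int z(\eta)^*w(\eta t)\,d\eta,\qquad (zg)(\gamma)=\int z(\gamma t)g(t^{-1})\,dt.$$
The algebra $B$ acts nondegenerately on this module by convolution [G1, §2; SW, §4.1]. Our $z(\gamma)$ is $\gamma z(\gamma)$ in the notation of [G1].

By (F1), restriction gives a surjection $D\to D_u$. We use it to regard a representation $R$ of $D_u$ on $\mathcal H$ as a representation of $D$. The operator $R(\langle w,z\rangle)$ then depends only on $z|_{G_u}$ and $w|_{G_u}$. So $\operatorname{Ind}R$ acts on $Z_u\otimes_R\mathcal H$, where $Z_u$ is the Hilbert $D_u$-module completed from $\Gamma_c(G_u)$. Explicitly,
$$(z\otimes h\mid w\otimes h')=(R(\langle w,z\rangle)h\mid h'),\qquad \operatorname{Ind}R(f)(z\otimes h)=(f*z)\otimes h .$$

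## 3. Orbits and conjugation

The first lemma combines the classical zero–one argument with a cutoff.

**Lemma 1.** *Suppose that $X/G$ is $T_0$ and $L\in\widehat B$. Then $P_L(O)=1$ for a unique orbit $O$, and*
$$\|L(f)\|\le\sup_{x\in O}n_f(x)\qquad(f\in\Gamma_c(G)).$$

*Proof.* Let $U\subset X$ be open and invariant. The range of $P_L(U)$ is the essential subspace of $L$ on the ideal $\Gamma_c(G|_U)$. It is invariant, so $P_L(U)$ is $0$ or $1$.

The saturations $U_n$ of a countable base separate orbits. For each $n$, take whichever of $U_n$ and $X\setminus U_n$ has measure $1$. The intersection $O$ of these sets has measure $1$, so it is nonempty. It is therefore a single orbit.

Let $c>\sup_O n_f$. By (F2), $W=\{n_f<c\}$ is an open set containing $O$. Choose $\phi_j\in C_c(W)$ with $0\le\phi_j\uparrow1_W$. Then $L(\phi_j)\to1$ strongly, and
$$\|L(\phi_j)L(f)L(\phi_j)\|\le\|\phi_jf\phi_j\|_I\le c.$$
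Hence $\|L(f)\|\le c$. ∎

Apply Lemma 1 to the groupoid $S$, whose orbits are points. Each $R\in\widehat D$ satisfies $\|R(g)\|\le\|g|_{S_u}\|_I$ for a unique $u$. Thus
$$\widehat D=\bigsqcup_{u\in X}\widehat{D_u}$$
as a set. The base point map $\widehat D\to X$ is continuous, because the preimage of an open set $U$ consists of the representations that do not vanish on $\Gamma_c(S|_U)$.

By uniqueness of Haar measure, there is a homomorphism $\omega:G\to(0,\infty)$ such that
$$\int_{S_{r(\gamma)}}\phi(t)\,dt=\omega(\gamma)\int_{S_{s(\gamma)}}\phi(\gamma t\gamma^{-1})\,dt\qquad(\phi\in C_c(S)).\tag{1}$$
By (F2), $\omega$ is locally a ratio of positive continuous functions, so it is continuous. Put
$$g^\gamma(t)=\omega(\gamma)\,\gamma^{-1}g(\gamma t\gamma^{-1})\gamma\qquad(t\in S_{s(\gamma)}).$$
By (1), $g\mapsto g^\gamma$ is an $I$-isometric \*-isomorphism $\Gamma_c(S_{r(\gamma)})\to\Gamma_c(S_{s(\gamma)})$. Also $g^{\gamma\eta}=(g^\gamma)^\eta$. For a representation $R$ of $D_{s(\gamma)}$, define
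$$(\gamma R)(g)=R(g^\gamma).$$
On $\widehat D$ this is the action used in [G2].

**Lemma 2.** *The action of $G$ on $\widehat D$ is continuous. If $R$ is a representation of $D_u$ and $g\in D$, then $\gamma\mapsto(\gamma R)(g)$ is norm continuous on $G_u$. Moreover, $\operatorname{Ind}(\gamma R)\cong\operatorname{Ind}R$ for all $\gamma\in G_u$.*

*Proof.* Fix $\gamma\in G_u$ and $g\in\Gamma_c(S)$, and extend $g^\gamma$ to $e\in\Gamma_c(S)$. By (F2),
$$\big\|g^\eta-e|_{S_{s(\eta)}}\big\|_I\to0\qquad\text{as }\eta\to\gamma\text{ in }G.$$
Taking $\eta\in G_u$ gives the norm continuity for $g\in\Gamma_c(S)$. It extends to $g\in D$ by uniform approximation.

If $(\gamma_i,R_i)\to(\gamma,R)$ are composable pairs in $G\times\widehat D$, the same estimate gives
$$\liminf\|(\gamma_iR_i)(g)\|=\liminf\|R_i(e)\|\ge\|R(e)\|=\|(\gamma R)(g)\|.$$
So $\gamma_iR_i\to\gamma R$ by (F3).

Finally, $z'(\eta)=\omega(\gamma)^{1/2}z(\eta\gamma^{-1})\gamma$ defines a bijection $\Gamma_c(G_{r(\gamma)})\to\Gamma_c(G_u)$. Right invariance gives $\langle z',w'\rangle=\langle z,w\rangle^\gamma$ and $(f*z)'=f*z'$. Hence $z\otimes h\mapsto z'\otimes h$ is a unitary equivalence from $\operatorname{Ind}(\gamma R)$ to $\operatorname{Ind}R$. ∎

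## 4. Slicing an induced representation

Fix $u\in X$. For $c\in C_c(G_u)$ put $c^\natural(\gamma)=\int c(\gamma t)\,dt$. This function is continuous and right $S_u$-invariant. It vanishes off $(\operatorname{supp}c)S_u$, so it is bounded. In particular,
$$m(z):=\sup_\gamma\int\|z(\gamma t)\|\,dt<\infty\qquad(z\in\Gamma_c(G_u)).$$

Choose nonnegative $c_n\in C_c(G_u)$ with no common zero, scaled so that $c_n,c_n^\natural\le2^{-n}$. Then $b=\sum c_n/\sum c_n^\natural$ is a strictly positive continuous function with
$$\int b(\gamma t)\,dt=1\qquad(\gamma\in G_u).$$
It is a variant of the usual Bruhat function.

For $z\in\Gamma_c(G_u)$ and $\gamma\in G_u$, define the *slice* $z_\gamma\in\Gamma_c(S_u)$ by
$$z_\gamma(t)=\gamma^{-1}z(\gamma t).$$
It depends continuously on $\gamma$ in the inductive limit sense. For fixed $\gamma$, the map $z\mapsto z_\gamma$ is onto $\Gamma_c(S_u)$ by (F1).

An element $g\in\Gamma_c(S)$ acts on both $\Gamma_c(G)$ and $\Gamma_c(G_u)$ by
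$$(g\cdot z)(\gamma)=\int_{S_{r(\gamma)}}g(\tau)z(\tau^{-1}\gamma)\,d\tau .$$
Fubini's theorem gives $(g\cdot f)*z=g\cdot(f*z)$.

Let $R$ be a representation of $D_u$ on $\mathcal H$. For $g\in D$, let $M_R(g)$ be multiplication by $\gamma\mapsto(\gamma R)(g)$ on $L^2(G_u,b\lambda_u;\mathcal H)$. This operator is linear in $g$, and
$$\|M_R(g)\|\le\|g\|.\tag{2}$$

**Lemma 3.** *The formula $V_R(z\otimes h)(\gamma)=R(z_\gamma)h$ defines an isometry*
$$V_R:Z_u\otimes_R\mathcal H\to L^2(G_u,b\lambda_u;\mathcal H)$$
*with the following properties.*

*(i) $V_R\operatorname{Ind}R(g\cdot f)=M_R(g)V_R\operatorname{Ind}R(f)$ for $g\in\Gamma_c(S)$ and $f\in\Gamma_c(G)$.*

*(ii) For $g\in D$, we have $M_R(g)V_R\ne0$ if and only if $(\gamma R)(g)\neq0$ for some $\gamma\in G_u$.*

*(iii) The spectral measure $P_{\operatorname{Ind}R}$ is concentrated on the orbit of $u$.*

*Proof.* The substitution $\gamma=\eta\tau$ gives
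$$\begin{aligned}
\int b(\gamma)\,(z_\gamma^**w_\gamma)(t)\,d\gamma
&=\iint b(\gamma)\,z(\gamma\tau^{-1})^*w(\gamma\tau^{-1}t)\,d\gamma\,d\tau\\
&=\iint b(\eta\tau)\,z(\eta)^*w(\eta t)\,d\eta\,d\tau=\langle z,w\rangle(t).
\end{aligned}$$
The same substitution bounds $\int b(\gamma)\|z_\gamma^**w_\gamma\|_\infty\,d\gamma$ by $\|w\|_\infty\int\|z\|$. All the sections $z_\gamma^**w_\gamma$ are supported in the compact set $(\operatorname{supp}z)^{-1}\operatorname{supp}w$. So the identity
$$\langle z,w\rangle=\int b(\gamma)\,z_\gamma^**w_\gamma\,d\gamma$$
holds as a norm convergent integral in $D_u$. Applying $R$ shows that $V_R$ is an isometry.

(i) By (1),
$$(g\cdot z)_\gamma(t)=\omega(\gamma)\int_{S_u}\gamma^{-1}g(\gamma\tau\gamma^{-1})\,z(\gamma\tau^{-1}t)\,d\tau=(g^\gamma*z_\gamma)(t).$$
Replace $z$ by $f*z$ and apply $R$.

(ii) Suppose $(\gamma_0R)(g)\ne0$. Since $z_{\gamma_0}$ is arbitrary and $R$ is nondegenerate, there are $z$ and $h$ with $(\gamma_0R)(g)R(z_{\gamma_0})h\neq0$. Thus the continuous function $M_R(g)V_R(z\otimes h)$ is nonzero at $\gamma_0$. It is nonzero in $L^2$ because $b\lambda_u$ has full support. The converse is clear.

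(iii) For $\phi\in C_0(X)$ we have $(\phi z)_\gamma=\phi(r(\gamma))z_\gamma$. So $V_R$ intertwines $\operatorname{Ind}R(\phi)$ with multiplication by $\phi\circ r$. The spectral measure of the latter representation is concentrated on the $\sigma$-compact set $r(G_u)$. ∎

By (ii), $Z_u\otimes_R\mathcal H\ne0$ whenever $R\neq0$. So no nonzero representation of $D_u$ annihilates $\langle Z_u,Z_u\rangle$. In other words, $Z_u$ is full.

## 5. Intertwiners: proof of (a)

Let $O=r(G_u)$. For $z,w\in\Gamma_c(G_u)$, define a section over $G|_O=G_uG_u^{-1}$ by
$$[z,w](\gamma\eta^{-1})=\int z(\gamma t)w(\eta t)^*\,dt\qquad(\gamma,\eta\in G_u).$$
It is well defined, because the integral is unchanged when $(\gamma,\eta)$ is replaced by $(\gamma\tau,\eta\tau)$. It is bounded by $m(z)\|w\|_\infty$, and it is continuous as a function of $(\gamma,\eta)$. For $y\in\Gamma_c(G_u)$,
$$[z,w]*y=z\langle w,y\rangle,\tag{3}$$
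since both sides at $\gamma$ equal $\iint z(\gamma t)w(\eta t)^*y(\eta)\,d\eta\,dt$.

The approximation in the next proof is the idea of Ionescu and Williams [IW1].

**Lemma 4.** *For representations $R,R'$ of $D_u$, the map $T\mapsto1\otimes T$ is a bijection from the intertwiners of $R,R'$ onto those of $\operatorname{Ind}R,\operatorname{Ind}R'$.*

*Proof.* By (F4), it suffices to show that every intertwiner of the induced representations also intertwines the operators $\Theta_{z,w}\otimes1$. Here $z,w\in\Gamma_c(G_u)$ and $\Theta_{z,w}y=z\langle w,y\rangle$.

The section $k=[z,w]$ vanishes off the compact set $(\operatorname{supp}z)(\operatorname{supp}w)^{-1}$. Fix a compact neighbourhood $K$ of this set in $G$. For compact $C\subset G_u$, the map $C\times C\to CC^{-1}$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So $k$ is continuous on $CC^{-1}$.

By (F1), there is $f_C\in\Gamma_c(G)$ that equals $k$ on $CC^{-1}$, is supported in $K$, and has $\|f_C\|_\infty\le\|k\|_\infty+1$. The norms $\|f_C\|_I$ are bounded independently of $C$.

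Let $y\in\Gamma_c(G_u)$, and suppose $C\supset\operatorname{supp}y\cup K\operatorname{supp}y$. Then $f_C*y=k*y$: at points of $C$ the integrands agree, and off $C$ both sides vanish. By (3),
$$\operatorname{Ind}R(f_C)\to\Theta_{z,w}\otimes1$$
strongly as $C$ increases. The same net works for $R'$, which proves the claim. ∎

*Proof of (a).* If $R$ is irreducible, then $\operatorname{Ind}R$ is nonzero and has scalar commutant by Lemma 4. Lemma 2 shows that $\Phi$ is constant on orbits. Conversely, suppose $\operatorname{Ind}R\cong\operatorname{Ind}R'$. By Lemma 3(iii), the base points of $R$ and $R'$ lie in one orbit. So some $\gamma R$ has the same base point as $R'$. Since $\operatorname{Ind}(\gamma R)\cong\operatorname{Ind}R'$, Lemma 4 gives $\gamma R\cong R'$. ∎

## 6. Openness: proof of (b)

Continuity follows from (F4). For openness, fix $g\in D$ and let $W=\{R\in\widehat D:R(g)\ne0\}$. By (F3), it suffices to show that $\Phi(W)$ is open in $\Phi(\widehat D)$.

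Choose $g_n\in\Gamma_c(S)$ with $g_n\to g$ in $D$. For $f\in\Gamma_c(G)$ and every $R\in\widehat D$, Lemma 3(i) and (2) give
$$\Big|\,\|\operatorname{Ind}R(g_n\cdot f)\|-\|M_R(g)V_R\operatorname{Ind}R(f)\|\,\Big|\le\|g_n-g\|\,\|f\|.$$
So the lower semicontinuous functions $L\mapsto\|L(g_n\cdot f)\|$ converge uniformly on $\Phi(\widehat D)$. Their limit $p_f$ is lower semicontinuous and satisfies
$$p_f(\Phi(R))=\|M_R(g)V_R\operatorname{Ind}R(f)\|.$$

Since $\operatorname{Ind}R$ is nondegenerate, this number is positive for some $f$ exactly when $M_R(g)V_R\neq0$. By Lemma 3(ii), that happens exactly when the orbit of $R$ meets $W$. As $\Phi$ is constant on orbits,
$$\Phi(W)=\bigcup_{f\in\Gamma_c(G)}\{p_f>0\},$$
which is open in $\Phi(\widehat D)$. ∎

## 7. Surjectivity: proof of (c)

This section proves directly the small part of the equivalence theorem [MRW, MW1] that we need. Deducing positivity from an approximate identity of inner products is the usual device, going back to Rieffel [Ri].

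Let $G$ be regular and $L\in\widehat B$. Take the orbit $O$ from Lemma 1 and fix $u\in O$. Since $O$ is locally closed, each $k\in\Gamma_c(G|_O)$ extends to some $\tilde k\in\Gamma_c(G)$. By Lemma 1, $L(k):=L(\tilde k)$ is a well defined $I$-contractive \*-homomorphism on $\Gamma_c(G|_O)$. It satisfies $L(f)L(k)=L(f*k)$ for $f\in\Gamma_c(G)$.

The map $G_u\times G_u\to G|_O$, $(\gamma,\eta)\mapsto\gamma\eta^{-1}$, is the pullback of $r:G_u\to O$ along $s$. It is open by (F6), so $[z,w]\in\Gamma_c(G|_O)$. For $f\in\Gamma_c(G)$ and $g\in\Gamma_c(S_u)$ we have
$$[z,w]^*=[w,z],\qquad f*[z,w]=[f*z,w],\qquad[zg,w]=[z,wg^*].\tag{4}$$
The first identity is immediate. At $\gamma\eta^{-1}$, both sides of the second equal $\iint f(\gamma\zeta^{-1})z(\zeta t)w(\eta t)^*\,d\zeta\,dt$, and both sides of the third equal
$$\iint z(\gamma t)\,g(t^{-1}\tau)\,w(\eta\tau)^*\,dt\,d\tau.\tag{5}$$
By extension, the second identity also holds for $f\in\Gamma_c(G|_O)$.

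**Step 1: $L([z,z])\neq0$ for some $z$.** Suppose not. By polarization, $L$ annihilates every $[z,w]$. Let $f\in\Gamma_c(G)$, let $c_n$ be as in §4, and put
$$F(\gamma,\eta)=c_n(\gamma)f(\gamma\eta^{-1}).$$
The function $\gamma^{-1}F(\gamma,\eta)\eta$ lies in $C_c(G_u\times G_u,A(u))$. So $F$ is a limit, in the inductive limit sense, of finite sums of terms $z(\gamma)w(\eta)^*$. Averaging over $S_u$, we see that $L$ annihilates the section
$$\gamma\eta^{-1}\mapsto\int F(\gamma t,\eta t)\,dt=c_n^\natural(\gamma)f(\gamma\eta^{-1}).$$

By (F6), $c_n^\natural$ descends to an element of $C_c(O)$. Extend it to $\phi_n\in C_c(X)$. We have shown that $L(\phi_nf)=0$ for all $f$, so $L(\phi_n)=0$. But the sets $\{\phi_n\ne0\}$ cover $O$, which contradicts $P_L(O)=1$.

**Step 2: $L([z,z])\ge0$ for every $z$.** Let $(a_j)$ be a positive contractive approximate identity of $A(u)$. Choose nonzero nonnegative $\chi_j\in C_c(G_u)$ with supports shrinking to $u$. Put $y_j(\gamma)=\chi_j(\gamma)\gamma a_j$ and $e_j=\langle y_j,y_j\rangle$. Then
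$$e_j(t)=\varepsilon_j(t)\,a_jta_j,\qquad \varepsilon_j(t)=\int\chi_j(\eta)\chi_j(\eta t)\,d\eta=\varepsilon_j(t^{-1}).$$
Scale $\chi_j$ so that $\int\varepsilon_j=1$. Then $e_j=e_j^*$ and $\|e_j\|_I\le1$.

The supports of the $\varepsilon_j$ shrink to $u$, and $aa_j\to a$ uniformly on compact subsets of $A(u)$. Therefore
$$(ze_j)(\gamma)=\int\varepsilon_j(t)\,z(\gamma t)\,a_jt^{-1}a_j\,dt\longrightarrow z(\gamma)$$
in the inductive limit sense. The same formula shows that $g*e_j\to g$ for $g\in\Gamma_c(S_u)$, so $(e_j)$ is an $I$-norm approximate identity for that algebra. By (3) and (4),
$$L([z,z])=\lim_j L([ze_j,z])=\lim_jL([z,y_j])\,L([z,y_j])^*\ge0 .$$

**Step 3: $L$ is induced.** By Step 1, choose $z$ and a vector $\xi$ such that $\xi'=L([z,z])\xi\ne0$. Define
$$\psi(g)=(L([zg,z])\xi\mid\xi)\qquad(g\in\Gamma_c(S_u)).$$
By (4) and Step 2, $\psi(g*g^*)=(L([zg,zg])\xi\mid\xi)\ge0$. Integrating the norm of (5) over $\gamma$, and doing the same for $[zg,z]^*=[zg^*,z]$, gives
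$$\|[zg,z]\|_I\le m(z)\,\|g\|_I\int\|z\|.$$
So (F5) applies to the $I$-norm completion of $\Gamma_c(S_u)$. It gives a representation $R$ of $D_u$ on a space $\mathcal H$, and a vector $h$, with $\psi(g)=(R(g)h\mid h)$.

For $f\in\Gamma_c(G)$, identities (3) and (4) give $[z,z]*f*[z,z]=[z\langle z,f*z\rangle,z]$. Hence
$$(L(f)\xi'\mid\xi')=\psi(\langle z,f*z\rangle)=(\operatorname{Ind}R(f)(z\otimes h)\mid z\otimes h).$$
Since $\xi'$ is cyclic for $L$, it follows that $L$ is equivalent to a subrepresentation of $\operatorname{Ind}R$.

By Lemma 4, the projection onto this subrepresentation is $1\otimes p$ for a projection $p$ commuting with $R$. Thus $L\cong\operatorname{Ind}(R|_{p\mathcal H})$. By Lemma 4 again, $R|_{p\mathcal H}$ is irreducible. This proves (c) and completes the proof of the Theorem. ∎

## 8. Primitive ideals

For $A=C_0(X)$, the following is [G2, Theorem 3.5].

**Corollary.** *Suppose that every primitive ideal of $B$ is induced from a primitive ideal of some $D_u$. Then induction identifies $\operatorname{Prim}B$ with the $T_0$-ization of $(\operatorname{Prim}D)/G$.*

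*Proof.* The natural maps from $\widehat D/G$ to $(\operatorname{Prim}D)/G$ and to $\operatorname{Prim}B$ are surjective. For each map, the open sets of $\widehat D/G$ are exactly the preimages of open sets. For the first map this follows from the definition of the topology on $\widehat D$, and for the second it follows from (a) and (b). So all three spaces have the same $T_0$-ization. Finally, $\operatorname{Prim}B$ is already $T_0$. ∎

## References

[BM] A. Buss and R. Meyer, *Iterated crossed products for groupoid fibrations*, arXiv:1604.02015.

[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[G1] G. Goehle, *The Mackey machine for crossed products by regular groupoids. I*, Houston J. Math. 36 (2010); arXiv:0908.1431.

[G2] G. Goehle, *The Mackey machine for crossed products by regular groupoids. II*, Rocky Mountain J. Math. 42 (2012); arXiv:0908.1434.

[IKRSW] M. Ionescu, A. Kumjian, J. Renault, A. Sims and D. P. Williams, *C\*-algebras of extensions of groupoids by group bundles*, arXiv:2001.01312.

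[IKSW] M. Ionescu, A. Kumjian, A. Sims and D. P. Williams, *A stabilization theorem for Fell bundles over groupoids*, arXiv:1512.06046.

[IW1] M. Ionescu and D. P. Williams, *Irreducible representations of groupoid C\*-algebras*, Proc. Amer. Math. Soc. 137 (2009); arXiv:0712.0596.

[IW2] M. Ionescu and D. P. Williams, *Irreducible induced representations of Fell bundle C\*-algebras*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1305.2843.

[MRW] P. S. Muhly, J. Renault and D. P. Williams, *Equivalence and isomorphism for groupoid C\*-algebras*, J. Operator Theory 17 (1987).

[MW1] P. S. Muhly and D. P. Williams, *Renault's equivalence theorem for groupoid crossed products*, NYJM Monographs 3 (2008); arXiv:0707.3566.

[MW2] P. S. Muhly and D. P. Williams, *Equivalence and disintegration theorems for Fell bundles and their C\*-algebras*, Dissertationes Math. 456 (2008); arXiv:0806.1022.

[Ra] A. Ramsay, *The Mackey–Glimm dichotomy for foliations and other Polish groupoids*, J. Funct. Anal. 94 (1990).

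[Re] J. Renault, *The ideal structure of groupoid crossed product C\*-algebras*, J. Operator Theory 25 (1991).

[Ri] M. A. Rieffel, *Induced representations of C\*-algebras*, Adv. Math. 13 (1974).

[RW] I. Raeburn and D. P. Williams, *Morita Equivalence and Continuous-Trace C\*-Algebras*, Amer. Math. Soc., 1998.

[SW] A. Sims and D. P. Williams, *An equivalence theorem for reduced Fell bundle C\*-algebras*, New York J. Math. 19 (2013); arXiv:1111.5753.

[vWW] D. W. van Wyk and D. P. Williams, *The primitive ideal space of groupoid C\*-algebras for groupoids with abelian isotropy*, arXiv:2108.02277.

[Wi] D. P. Williams, *The topology on the primitive ideal space of transformation group C\*-algebras and C.C.R. transformation group C\*-algebras*, Trans. Amer. Math. Soc. 266 (1981).
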